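\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}

\title{Ancestral recombination trees and geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the ancestry of one individual in an infinite population that
evolves under single-crossover recombination in discrete time. Baake and
von Wangenheim expressed the probability of each ancestral tree topology as
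an alternating sum over its decompositions into subtrees, and so solved the
deterministic recombination equation. We give a direct proof of their formula
that takes about one page. Once the topology is fixed, the probability of a
path is a product with one factor for each branching time. Multiplying out a
product of indicators turns the range of these times into a signed sum of
cones, one for each decomposition of the tree, and the sum over each cone is a
product of geometric series.
\end{abstract}

\section{Introduction}

In sexual reproduction, a crossover joins the leading part of one parental
chromosome to the trailing part of another. In a large population, the effect
on the type frequencies is described by a nonlinear dynamical system, which
goes back to \citet{Geiringer}. If at most one crossover occurs per
reproduction event, the continuous-time version has a simple closed solution
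\citep{BB03}. In discrete time, a crossover at one position rules out all
others in the same generation. Because of this dependence, the classical
solutions involve coefficients that are only given recursively
\citep{Bennett,Dawson,WBB}.

\citet{BvW} removed these recursions by looking backward in time. The ancestry
of an individual is a random binary tree, and their central result (Theorem~4
there) is an explicit formula for the probability of each topology. We know of
two proofs. The original one is an induction that joins two subtrees at a
time, with a case distinction and several pages of resummation. The second,
by \citet{BE}, combines M\"obius inversion on a poset of rooted forests with
a pathwise construction from an auxiliary process.

In this paper, we obtain the formula by summing the probabilities of the paths
directly. The main observation is that, \emph{for a fixed topology, the
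dependence between the crossovers can be absorbed into one constant per
node}. The probability of a path then factorises over the nodes, and only
geometric series remain to be summed. We need no induction over trees, no
poset of forests and no auxiliary process, and we use no result from the
literature.

The paper is arranged as follows. Section~\ref{sec:forward} describes the
model and its infinite-population limit. In Section~\ref{sec:backward}, we
introduce the backward process, connect it with the forward dynamics, and
prove the tree formula (Theorem~\ref{thm:main}). That proof is independent of
Proposition~\ref{prop:lln} and Theorem~\ref{thm:dual}, which are included so
that the passage from the Wright--Fisher model to the explicit solution is
complete. Section~\ref{sec:discussion} compares the argument with earlier
work.

\section{The model forward in time}\label{sec:forward}

\subsection{The recombination equation}

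We keep the notation of \citet{BvW} as far as possible. The \emph{sites} form
the set $S=\{0,\dots,n\}$, and the \emph{links} between them form the set
$L=\{\frac12,\frac32,\dots,\frac{2n-1}{2}\}$. A \emph{type} is an element of
the finite set $X=X_0\times\dots\times X_n$. For a probability measure $p$ on
$X$, let $p^U$ be its marginal on the sites in $U\subseteq S$. A set
$G\subseteq L$ divides $S$ into $|G|+1$ contiguous blocks, and the
\emph{recombinator} $R_G$ maps $p$ to the product of the $p^U$ over these
blocks. In particular, $R_\varnothing(p)=p$.

Fix crossover probabilities $\varrho_\alpha>0$, $\alpha\in L$, with
$\sum_{\alpha\in L}\varrho_\alpha\leqslant1$, and write
\[
  q(I):=1-\sum_{\alpha\in I}\varrho_\alpha \qquad (I\subseteq L).
\]
The \emph{recombination equation} is
\begin{equation}\label{eq:reco}
  p_t=\varPhi(p_{t-1}),\qquad
  \varPhi(p):=q(L)\,p+\sum_{\alpha\in L}\varrho_\alpha R_{\{\alpha\}}(p).
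\end{equation}

\subsection{Law of large numbers}

In the Wright--Fisher model, each of $N$ offspring independently draws two
parents, uniformly and with replacement. With probability $\varrho_\alpha$, it
takes the sites before $\alpha$ from the first parent and the others from the
second. With probability $q(L)$, it copies the first parent. Let
$\widehat Z_t$ be the vector of type frequencies in generation $t$.

\begin{proposition}[\citealp{BvW}]\label{prop:lln}
If $\widehat Z_0\to p_0$ as $N\to\infty$, then $\widehat Z_t\to p_t$ in mean
square for every fixed $t$. The type distribution $\EE\widehat Z_t$ of an
individual also converges to $p_t$.
\end{proposition}

\begin{proof}
Given $\widehat Z_{t-1}$, the offspring types are independent with law
$\varPhi(\widehat Z_{t-1})$, so
$\EE\|\widehat Z_t-\varPhi(\widehat Z_{t-1})\|_2^2\leqslant1/N$. As $\varPhi$
is continuous, convergence in probability passes from $t-1$ to $t$. Both
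claims follow because $\widehat Z_t$ is bounded.
\end{proof}

\section{The ancestral process}\label{sec:backward}

\subsection{Segments and their segmentation}

Removing the links in $K$ from a contiguous set $I\subseteq L$ leaves maximal
contiguous sets of links, called \emph{segments}. We collect them in
$\cL^{(I)}_K$ and put
\[
  \lambda^{(I)}_K:=\prod_{J\in\cL^{(I)}_K}q(J)\qquad(K\subseteq I),
\]
so that $\lambda^{(I)}_\varnothing=q(I)$. The upper index is dropped when
$I=L$.

\begin{definition}[Segmentation process]\label{def:seg}
The Markov chain $\{F_\tau\}_{\tau\in\NN_0}$ on the subsets of $L$ starts at
$F_0=\varnothing$. In each step, every segment $J\in\cL_{F_\tau}$,
independently of the others, is \emph{cut} at the link $\alpha\in J$ with
probability $\varrho_\alpha$, or is left intact with probability $q(J)$. The
links just cut are added to $F_\tau$ to give $F_{\tau+1}$.
\end{definition}

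Thus $\lambda_K$ is the probability that the chain stays at $K$ for one step.
Since $(1-a)(1-b)\geqslant1-a-b$ for $a,b\geqslant0$, cutting $J$ at $\alpha$
replaces the factor $q(J)$ by a product that is at least
$q(J)+\varrho_\alpha$. Cutting at $\alpha$ first and at the other links of $K$
afterwards, we get
\begin{equation}\label{eq:increase}
  \lambda^{(I)}_K\geqslant q(I)+\varrho_\alpha
  \qquad(\alpha\in K\subseteq I).
\end{equation}

\subsection{Connection with the recombination equation}

The next result is due to \citet{BvW}. The short argument is the
linearisation used by \citet{BB16}; see also \citet{Martinez}.

\begin{theorem}\label{thm:dual}
The solution of \eqref{eq:reco} is
$p_t=\sum_{G\subseteq L}\PP(F_t=G)\,R_G(p_0)$.
\end{theorem}

\begin{proof}
Let $U$ be a contiguous set of sites and $J$ the set of links between them. A
crossover outside $J$ does not change the marginal on $U$, so
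\[
  \varPhi(p)^U=q(J)\,p^U+
  \sum_{\alpha\in J}\varrho_\alpha\,p^{U_{<\alpha}}\otimes p^{U_{>\alpha}},
\]
where $U_{<\alpha}$ and $U_{>\alpha}$ are the parts of $U$ on either side of
$\alpha$. Take the product over the blocks $U$ defined by $K\subseteq L$ and
multiply out. This gives $R_K(\varPhi(p))=\sum_G M_{KG}R_G(p)$, where $M$ is
the transition matrix of Definition~\ref{def:seg}. Hence
$R_K(p_t)=\sum_G(M^t)_{KG}R_G(p_0)$, and $K=\varnothing$ is the claim.
\end{proof}

\begin{remark}
No other coefficients work for all $X$ and $p_0$. Indeed, let $X=\{0,1\}^S$
and let $p_0$ be uniform on the two constant sequences. Then $R_G(p_0)$
charges exactly the sequences that change their letter only at links in $G$,
so the $R_G(p_0)$ are linearly independent by triangularity. The coefficient
functions $a_G(t)$ of \citet{WBB} and \citet{BvW} therefore equal
$\PP(F_t=G)$.
\end{remark}

\subsection{A preparatory example}

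The whole method can be seen with two cuts.

\begin{example}
Let $L=\{\frac12,\frac32,\frac52\}$, $G=\{\frac12,\frac32\}$ and
$\lambda_\varnothing>0$. Consider the paths with $F_\tau=G$ in which $\frac32$
is cut first. If $u$ and $v$ steps remain after the first and the second cut,
then $0\leqslant v<u<\tau$, and the path has probability
\[
  \varrho_{1/2}\,\varrho_{3/2}\,(1-\varrho_{5/2})\,
  \lambda_\varnothing^{\tau-1-u}\,\lambda_{\{3/2\}}^{u-1-v}\,\lambda_G^{v}.
\]
This is a constant times $x^uy^v$, where
$x=\lambda_{\{3/2\}}/\lambda_\varnothing$ and
$y=\lambda_G/\lambda_{\{3/2\}}$ both exceed $1$. The triangle
$\{0\leqslant v<u<\tau\}\subseteq\ZZ^2$ is the signed combination
\[
  \{v<u<\tau\}-\{v<u<0\}-\{u<\tau,\ v<0\}+\{u<0,\ v<0\}
\]
of four cones. On each cone, we sum two geometric series and find
\[
  \sum_{0\leqslant v<u<\tau}x^uy^v
  =\frac{(xy)^\tau-1}{(xy-1)(y-1)}-\frac{x^\tau-1}{(x-1)(y-1)}.
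\]
\end{example}

\subsection{Tree topologies}

\begin{definition}[Topologies]
A \emph{tree topology} $T=(G,m)$ has a set of nodes $G\subseteq L$, an
additional root $r$, and a parent map $m\colon G\to G\cup\{r\}$ of the
following form. If $G=\varnothing$, the tree is empty. Otherwise, exactly one
node $\gamma$, the \emph{initial branching point}, has parent $r$. The nodes
smaller than $\gamma$ and the nodes larger than $\gamma$ each form a topology
in turn, with $\gamma$ in the role of the root.
\end{definition}

We write $\alpha\prec\beta$ if $\alpha=m^i(\beta)$ for some $i\geqslant1$, and
then call $\alpha$ an \emph{ancestor} of $\beta$. The symbol $\preccurlyeq$
allows equality. For $\alpha\in G$, let $I_\alpha$ be the segment that
contains $\alpha$ when exactly the ancestors of $\alpha$ in $G$ have been cut.
By construction, $I_\gamma=L$ and
$I_\alpha\cap G=\{\beta\in G:\alpha\preccurlyeq\beta\}$. So, \emph{whenever
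the links of $G$ are cut with every node after its ancestors, $\alpha$ is cut
from the segment $I_\alpha$}.

A path $(F_0,\dots,F_\tau)$ \emph{has topology} $T=(G,m)$ if $F_\tau=G$ and
every node other than $\gamma$ is cut at a strictly later step than its
parent. Each path has exactly one topology: $\gamma$ must be the first link
cut, and the same rule applies on either side of $\gamma$. Let $\PP_\tau(T)$
be the probability that the path up to time $\tau$ has topology $T$.

\begin{definition}[Subtrees]\label{def:sub}
For $H\subseteq G$ and $\alpha\in G\cup\{r\}$, put
\[
  G_\alpha(H):=\{\beta\in G:\ \alpha\preccurlyeq\beta,\text{ and no }h\in H
  \text{ satisfies }\alpha\prec h\preccurlyeq\beta\}.
\]
\end{definition}

In words, we detach every $h\in H$ from its parent, and $G_\alpha(H)$ consists
of the nodes that can still be reached from $\alpha$ by moving away from the
root.\footnote{The displayed definition in the arXiv text of \citet{BvW} has
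$h\nprec\beta$. Their figure of the decomposition and their proof use the
convention stated here, under which each $h\in H$ starts a new subtree.}

\subsection{Tree probabilities and the explicit solution}

We can now state the main result, with the convention $0^0=1$.

\begin{theorem}[Tree probabilities; \citealp{BvW}]\label{thm:main}
Let $T=(G,m)$ be a tree topology and $\tau\in\NN_0$. If $G=\varnothing$, then
$\PP_\tau(T)=\lambda_\varnothing^\tau$. Otherwise,
\begin{equation}\label{eq:main}
  \PP_\tau(T)=\sum_{\gamma\in H\subseteq G}(-1)^{|H|-1}
  \bigl[\lambda_{G_\gamma(H)}^\tau-\lambda_\varnothing^\tau\bigr]\,f(T,H),
\end{equation}
where
\[
  f(T,H):=\prod_{\alpha\in G}
  \frac{\varrho_\alpha}
       {\lambda^{(I_\alpha)}_{G_\alpha(H)}-\lambda^{(I_\alpha)}_\varnothing}.
\]
\end{theorem}

\begin{proof}
The case $G=\varnothing$ is clear, so let $G\neq\varnothing$. By
\eqref{eq:increase}, the denominators in $f$ are positive, so both sides of
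\eqref{eq:main} are continuous in the $\varrho_\alpha$. We may therefore
assume $q(L)>0$, which makes every $q(I)$ positive. Put
\[
  \kappa_\alpha:=\frac{\lambda^{(I_\alpha)}_{\{\alpha\}}}{q(I_\alpha)}>1,
  \qquad
  \kappa(K):=\prod_{\alpha\in K}\kappa_\alpha,
  \qquad
  c:=\prod_{\alpha\in G}\frac{\varrho_\alpha}{q(I_\alpha)}.
\]
Cutting $I_\alpha$ at $\alpha$ multiplies the product of the $q$'s over all
segments by $\kappa_\alpha$. Making the cuts one at a time, ancestors first,
gives
\begin{equation}\label{eq:telescope}
  \lambda_K=\lambda_\varnothing\,\kappa(K)
  \qquad\text{and}\qquad
  \lambda^{(I_\alpha)}_{G_\alpha(H)}=q(I_\alpha)\,\kappa(G_\alpha(H))
\end{equation}
for all $\alpha\in G$, $H\subseteq G$, and all $K\subseteq G$ that are closed
under taking ancestors in $G$.

\medskip\noindent\emph{(A) The probability of a path.}
Let $s_\alpha$ be the number of steps that remain after $\alpha$ is cut, and
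set $s_r:=\tau$. The paths with topology $T$ correspond bijectively to the
$s\in\ZZ^G$ with $0\leqslant s_\alpha<s_{m(\alpha)}$ for all $\alpha\in G$.
Along such a path, $\alpha$ is cut from $I_\alpha$, so step $j$ has
probability
\[
  \lambda_{F_{j-1}}\prod_{\alpha\in F_j\setminus F_{j-1}}
  \frac{\varrho_\alpha}{q(I_\alpha)}.
\]
Here $\lambda_{F_{j-1}}=\lambda_\varnothing\,\kappa(F_{j-1})$ by
\eqref{eq:telescope}, and $\alpha$ lies in exactly $s_\alpha$ of the sets
$F_0,\dots,F_{\tau-1}$. The path therefore has probability
\begin{equation}\label{eq:path}
  w(s):=c\,\lambda_\varnothing^\tau\prod_{\alpha\in G}\kappa_\alpha^{s_\alpha}.
\end{equation}
We use \eqref{eq:path} to define $w$ on all of $\ZZ^G$.

\medskip\noindent\emph{(B) The decomposition into cones.}
For every $s\in\ZZ^G$,
\begin{equation}\label{eq:cones}
  \prod_{\alpha\in G}\one\{0\leqslant s_\alpha<s_{m(\alpha)}\}
  =\prod_{\alpha\in G}
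  \bigl(\one\{s_\alpha<s_{m(\alpha)}\}-\one\{s_\alpha<0\}\bigr).
\end{equation}
Indeed, if no $s_\alpha$ is negative, the two sides agree factor by factor.
Otherwise, since $s_r\geqslant0$, some $\alpha$ has
$s_\alpha<0\leqslant s_{m(\alpha)}$, and its factor vanishes on both sides.
Multiplied out, the right-hand side is
$\sum_{H\subseteq G}(-1)^{|H|}\one\{s\in C_H\}$, where
\[
  C_H:=\{s\in\ZZ^G:\ s_\alpha<0\text{ for }\alpha\in H,\ \
  s_\alpha<s_{m(\alpha)}\text{ for }\alpha\notin H\}.
\]

\medskip\noindent\emph{(C) The sum over a cone.}
Put $d_\alpha:=-s_\alpha$ for $\alpha\in H$ and
$d_\alpha:=s_{m(\alpha)}-s_\alpha$ for $\alpha\notin H$. We recover $s_\beta$
by following the parent map from $\beta$ until we meet $H$ or $r$:
\[
  s_\beta=\tau\,\one\{\beta\in G_r(H)\}
  -\sum_{\alpha\in G:\ \beta\in G_\alpha(H)}d_\alpha.
\]
So $s\mapsto d$ is a bijection from $C_H$ onto $\{1,2,\dots\}^G$. As
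$\sum_{d\geqslant1}x^{-d}=1/(x-1)$ for $x>1$, \eqref{eq:telescope} gives
\[
  \sum_{s\in C_H}w(s)
  =\lambda_\varnothing^\tau\,\kappa(G_r(H))^\tau
  \prod_{\alpha\in G}\frac{\varrho_\alpha}{q(I_\alpha)}
  \sum_{d_\alpha\geqslant1}\kappa(G_\alpha(H))^{-d_\alpha}
  =\lambda_{G_r(H)}^\tau\,f(T,H).
\]
All these series converge absolutely, so (A) and (B) yield
\begin{equation}\label{eq:unpaired}
  \PP_\tau(T)=\sum_{H\subseteq G}(-1)^{|H|}\,\lambda_{G_r(H)}^\tau\,f(T,H).
\end{equation}
Finally, pair each $H\ni\gamma$ with $H\setminus\{\gamma\}$. The two sets have
the same $f$, while $G_r(H)=\varnothing$ and
$G_r(H\setminus\{\gamma\})=G_\gamma(H)$. This turns \eqref{eq:unpaired} into
\eqref{eq:main}.
\end{proof}

Since each path has exactly one topology, Theorem~\ref{thm:dual} and
Proposition~\ref{prop:lln} now give the solution of the forward model.

\begin{corollary}[Solution via ancestral trees]
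The solution of \eqref{eq:reco}, and hence the infinite-population limit of
the Wright--Fisher model, is
\[
  p_t=\sum_{G\subseteq L}a_G(t)\,R_G(p_0),\qquad
  a_G(t)=\PP(F_t=G)=\sum_{T}\PP_t(T),
\]
where $T$ runs over the topologies with node set $G$ and $\PP_t(T)$ is given
by Theorem~\ref{thm:main}. \qed
\end{corollary}

\section{Discussion}\label{sec:discussion}

\citet{BvW} already start from the sum over all branch lengths. They evaluate
it one node at a time, so the signs and the subtree decompositions have to be
reassembled after each step of the induction. Here, all nodes are treated at
once, and each ingredient of \eqref{eq:main} has a visible origin. The set $H$
and its sign record the choices made in multiplying out \eqref{eq:cones}. The
set $G_\alpha(H)$ consists of the nodes whose times move when $d_\alpha$
changes. Each denominator comes from one geometric series.

\citet{BE} were the first to explain the alternating sum by
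inclusion--exclusion. They apply it to events defined by waiting times, and
then need their auxiliary process to compute the probabilities of these events
in the presence of dependence. We deal with the dependence first, by means of
\eqref{eq:path}, and apply inclusion--exclusion only to a set of integer
points. The cones contain points that are not paths of the process, so we give
up a probabilistic reading of the individual terms. In return, nothing has to
be constructed or coupled.

Equation~\eqref{eq:path} also shows how much of the independence of the links
in continuous time survives in discrete time. Let $q(L)>0$ and
$\PP_\tau(T)>0$. Given the topology $T$, the cutting times $\tau-s_\alpha$ are
distributed as independent geometric variables with success probabilities
$1-1/\kappa_\alpha$, conditioned to increase strictly along the tree and not
to exceed $\tau$.

The summation technique itself is classical. Writing a polytope as a signed
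sum of cones on which a given exponential is summable is the idea of
\citet{Varchenko} and \citet{Lawrence}; see \citet{BHS} for an exposition.
Identity~\eqref{eq:cones} is an elementary decomposition of this kind. The
differences $d_\alpha$ are the usual coordinates for $P$-partitions of a
forest and lead to its hook formulas \citep{Stanley,BW}. What we add is the
factorisation \eqref{eq:path}, which makes these devices applicable, and the
identification of the cones with the subtree decompositions.

For general recombination patterns in continuous time, a tree formula has been
obtained by \citet{LM}. Steps (B) and (C) above do not use that the tree is
binary, so they should also be useful for general patterns in discrete time.
There, however, the analogue of \eqref{eq:increase} can fail, and vanishing
denominators would need separate attention.

\end{document}
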